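\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{titlesec}
\usepackage{parskip}
\usepackage[hidelinks]{hyperref}

\titleformat{\section}[block]{\large\bfseries\filcenter}{\thesection.}{0.5em}{}
\titleformat{\subsection}[runin]{\bfseries}{\thesubsection.}{0.5em}{}[.]
\numberwithin{equation}{section}

\newtheorem{ltheorem}{Theorem}
\renewcommand{\theltheorem}{\Alph{ltheorem}}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\CC}{\mathbf{C}}
\newcommand{\NN}{\mathbf{N}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\cb}{\mathrm{cb}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}

\title{\bfseries Radial Schur multipliers on trees\\ and lexicographic orders}
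\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $1<p<\infty$ and $p_\ast=\max\{p,\frac{p}{p-1}\}$. Gonz\'alez-P\'erez, Parcet, P\'erez Garc\'ia and Wang recently compared the Schur multiplier with symbol $M(x,y)=m(d(x,y))$ on a tree $X$ to the even Fourier multiplier $T_m$ on the torus. We give an elementary proof of their theorem, with the same dependence on $p$:
\[
 \big\| S_M \colon S_p(X)\to S_p(X)\big\|_\cb \le 36\,p_\ast^2\,\big\|T_m\colon L_p(\TT)\to L_p(\TT)\big\|_\cb ,
\]
together with the reverse bound for trees of infinite diameter. The proof uses no martingales and no weak type estimates. We multiply the phases $z^{d(x,y)}$ by a fixed sign, which turns them into combinations of triangular truncations and cancels at the end. The only inputs are H\"older's inequality, duality and interpolation for Schatten norms.
\end{abstract}

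\section*{Introduction}

This note is about the radial multiplier theorem behind the recent counterexamples to Fourier-Schur transference \cite{GPPW26}. We begin with its statement. Let $X$ be a tree with graph distance $d$, and let $m\colon\NN_0\to\CC$ be a bounded function, extended to $\ZZ$ by $m(-k)=m(k)$. Put $M(x,y)=m(d(x,y))$. The corresponding Schur and Fourier multipliers are
\[
 S_M(A)=\big[M(x,y)A_{x,y}\big]_{x,y\in X}
 \qquad\text{and}\qquad
 T_m\Big(\sum_k a_kz^k\Big)=\sum_k m(k)a_kz^k .
\]
They act on the Schatten class $S_p(X)$ and on $L_p(\TT)$ respectively. The following is \cite[Theorem A]{GPPW26}, due to Gonz\'alez-P\'erez, Parcet, P\'erez Garc\'ia and Wang, with the absolute constant made explicit.

\begin{ltheorem}\label{ThmA}
Let $1<p<\infty$ and $p_\ast=\max\{p,\frac p{p-1}\}$. For every tree $X$,
\[
 \big\| S_M \colon S_p(X)\to S_p(X)\big\|_\cb \le 36\,p_\ast^2\,\big\|T_m\colon L_p(\TT)\to L_p(\TT)\big\|_\cb .
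\]
When the diameter of $X$ is infinite, one also has
\[
 \big\| S_M \colon S_p(X)\to S_p(X)\big\|_\cb \ge \big\|T_m\colon L_p(\TT)\to L_p(\TT)\big\|_\cb .
\]
\end{ltheorem}

The difficulty lies in the first inequality. We give a complete proof of it by a short computation with finite matrices.

\textbf{A. Phases and martingale transforms.}
The argument in \cite{GPPW26} rests on the estimate
\begin{equation}\tag{Sph}\label{Sph}
 \sup_{z\in\TT}\big\|\big[z^{d(x,y)}A_{x,y}\big]\big\|_p\lesssim p_\ast\|A\|_p .
\end{equation}
It makes $A\mapsto[z^{d(x,y)}A_{x,y}]$ an isomorphic embedding of $S_p(X)$ into $L_p(\TT;S_p(X))$, and this embedding intertwines $S_M$ with $T_m$. To prove \eqref{Sph}, the authors reduce it to a noncommutative martingale transform for a filtration of block diagonal algebras. Such transforms are bounded by the Burkholder-Gundy inequalities of Pisier/Xu \cite{PX97}. The order $p_\ast$ comes from Randrianantoanina's weak type $(1,1)$ theorem \cite{Ra02}, which is based on Cuculescu's projections; see also \cite{PR06}. The later work that we know of follows the same route. Arhancet \cite[Section 2]{Ar26} takes \eqref{Sph} as an input, and Tian \cite{Ti26} uses Cuculescu's projections to prove weak type bounds for multipliers adapted to binary trees.

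\textbf{B. Twisted phases and lexicographic orders.}
Our observation is that \eqref{Sph} is not needed. For any function $\sigma\colon X\times X\to\{\pm1\}$, the multipliers
\[
 W_z(A)=\big[z^{d(x,y)}\sigma(x,y)A_{x,y}\big]
\]
still intertwine $S_M$ with $T_m$, and $W_{\bar z}$ is still the inverse of $W_z$. We are therefore free to choose $\sigma$, and we take it to record which of $x,y$ comes first in a lexicographic order of the tree. Reversing the order of the branches at some levels changes $\sigma(x,y)$ by a sign that depends only on the level where $x$ and $y$ separate. The result is the sign of another total order. It follows that $W_z$ is, up to diagonal unitaries, a combination of triangular truncations. These have norm $O(p_\ast)$ because the powers of a strictly triangular matrix have trace zero.

\textbf{C. Earlier forms of the ingredients.}
The intertwining argument and the restriction to geodesics are taken from \cite{GPPW26}. The boundedness of triangular truncation is the theorem of Macaev and Gohberg/Krein \cite{Ma61,GK70}. We include a proof, which is the matrix form of M.~Riesz's argument for even exponents \cite{Ri28}; see also \cite{Ra98}. Twisting a lexicographic order by signs is the device by which Asmar/Kelly/Montgomery-Smith \cite{AKM96} reproved Bourgain's theorem \cite{Bo83} that boundedness of the Hilbert transform implies the UMD property. They write a martingale transform as a product of two conjugate function operators. Doing the same here would give only $p_\ast^4$ in Theorem~\ref{ThmA}. The new step is to leave the sign $\sigma$ inside the embedding, which gives $p_\ast^2$.

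\section{Triangular truncations on trees}

For a set $\Omega$, we regard a matrix $[A_{x,y}]_{x,y\in\Omega}$ with entries in $M_n(\CC)$ as a scalar matrix indexed by $\Omega\times\{1,\dots,n\}$, and write $\|A\|_p=(\Tr|A|^p)^{1/p}$. The cb-norm of a Schur multiplier $S_K$ is the best constant $C$ in $\|[K(x,y)A_{x,y}]\|_p\le C\|A\|_p$, over all $n$ and all finitely supported $A$ of this form. Likewise, $\|T_m\|_\cb$ is the best constant in $\|T_mF\|_{L_p}\le C\|F\|_{L_p}$, over all trigonometric polynomials $F$ with matrix coefficients. Here $\|F\|_{L_p}^p=\int_\TT\|F(z)\|_p^p\,dz$ and $dz$ is the normalized Haar measure. These are the usual operator space norms \cite[Lemma 1.7]{Pi98}.

We use three textbook facts on Schatten norms \cite[Chapter 2]{Si05}:
\begin{itemize}
\item \emph{H\"older's inequality.} $|\Tr(A_1\cdots A_p)|\le\|A_1\|_p\cdots\|A_p\|_p$ for every integer $p\ge1$.
\item \emph{Duality.} $S_{p/(p-1)}$ is the dual of $S_p$ under the pairing $\Tr(AB^\ast)$.
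\item \emph{Interpolation.} A linear map on matrices with norm at most $C$ on $S_{p_0}$ and on $S_{p_1}$ has norm at most $C$ on $S_p$ for $1\le p_0\le p\le p_1$.
\end{itemize}

\subsection{Total orders and nilpotent matrices}
We need the classical truncation theorem in the following form.

\begin{lemma}\label{LemTriangular}
Let $f,g$ be maps with disjoint ranges from a finite set $\Omega$ to a totally ordered set. Put $H(x,y)=1$ if $f(x)>g(y)$, and $H(x,y)=-1$ if $f(x)<g(y)$. Then, for $1<p<\infty$,
\[
 \big\|S_H\colon S_p(\Omega)\to S_p(\Omega)\big\|_\cb\le 3p_\ast .
\]
\end{lemma}

\begin{proof}
The maps $f,g$ need not be injective, so the hypothesis is preserved when $\Omega$ is replaced by $\Omega\times\{1,\dots,n\}$. It is thus enough to treat scalar matrices $A$. Let $B=S_H(A)$ and
\[
 \widetilde A=\begin{bmatrix}0&A\\ A^\ast&0\end{bmatrix},\qquad
 \widetilde B=\begin{bmatrix}0&B\\ -B^\ast&0\end{bmatrix},\qquad\text{so that}\qquad
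 \widetilde A+\widetilde B=\begin{bmatrix}0&A+B\\ (A-B)^\ast&0\end{bmatrix}.
\]
Label the first copy of $\Omega$ by $f$ and the second by $g$. An entry of $\widetilde A+\widetilde B$ vanishes unless its row label is strictly larger than its column label. Hence this matrix is strictly triangular once the indices are sorted by their labels.

Suppose that $p$ is an even integer. Set $a=\|\widetilde A\|_p=2^{1/p}\|A\|_p$ and $b=\|\widetilde B\|_p=2^{1/p}\|B\|_p$. Since $\widetilde B$ is skew-adjoint, $|\Tr\widetilde B^p|=b^p$. Expand the identity $\Tr(\widetilde A+\widetilde B)^p=0$ and apply H\"older's inequality to every term other than $\Tr\widetilde B^p$. This gives
\[
 b^p\le\sum_{j=1}^p\binom pj a^jb^{p-j}=(a+b)^p-b^p,
 \qquad\text{hence}\qquad
 b\le\frac a{2^{1/p}-1}\le\frac{p}{\log2}\,a .
\]
Any real $p\ge2$ lies between two even integers in $[2,2p]$, so interpolation gives the bound $2p/\log2\le3p$. Since $H$ is real, $S_H$ is its own adjoint, and the case $p<2$ follows by duality.
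\end{proof}

\subsection{Lexicographic orders}
Let $X$ be a tree with a root $o$. Write $|x|=d(o,x)$, and let $x\wedge y$ be the vertex at which the geodesics from $o$ to $x$ and to $y$ separate. Thus
\begin{equation}\label{EqDistance}
 d(x,y)=|x|+|y|-2|x\wedge y| .
\end{equation}

\begin{lemma}\label{LemSign}
Every finite rooted tree $X$ admits a function $\sigma\colon X\times X\to\{\pm1\}$ with the following property. For all complex numbers $\alpha_0,\alpha_1,\dots$ of modulus at most $1$ and all $1<p<\infty$, the symbol $K_\alpha(x,y)=\alpha_{|x\wedge y|}\,\sigma(x,y)$ satisfies
\[
 \big\|S_{K_\alpha}\colon S_p(X)\to S_p(X)\big\|_\cb\le6p_\ast .
\]
\end{lemma}

\begin{proof}
Identify the vertices with distinct positive integers, and let $N=\max_x|x|$. If $o,x_1,\dots,x_{|x|}$ is the geodesic from $o$ to $x$, define two vectors in $\ZZ^{N+1}$, with coordinates numbered from $0$ to $N$, by
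\[
 u(x)=(x_1,\dots,x_{|x|},0,\dots,0)\qquad\text{and}\qquad v(x)=(x_1,\dots,x_{|x|},-1,\dots,-1).
\]
For all $x,y\in X$, including $x=y$, the vectors $u(x)$ and $v(y)$ first differ at the coordinate $k=|x\wedge y|$. Indeed, both begin with $x_1,\dots,x_k$. Next, $u_k(x)$ is $x_{k+1}$ or $0$, while $v_k(y)$ is $y_{k+1}$ or $-1$, and $x_{k+1}\ne y_{k+1}$ when both exist. We put
\[
 \sigma(x,y)=\sgn\big(u_k(x)-v_k(y)\big)\qquad\text{with}\quad k=|x\wedge y| .
\]
Only $\alpha_0,\dots,\alpha_N$ play a role. Assume first that they are signs. Order $\ZZ^{N+1}$ lexicographically and set
\[
 f(x)=\big(\alpha_ju_j(x)\big)_{j=0}^N\qquad\text{and}\qquad g(y)=\big(\alpha_jv_j(y)\big)_{j=0}^N .
\]
These vectors also first differ at $k=|x\wedge y|$, where their difference has sign $\alpha_k\sigma(x,y)$. So $K_\alpha$ is the symbol $H$ of Lemma~\ref{LemTriangular}, and its cb-norm is at most $3p_\ast$. The same bound holds for $\alpha\in[-1,1]^{N+1}$, because this cube is the convex hull of $\{\pm1\}^{N+1}$ and $K_\alpha$ is linear in $\alpha$. A complex $\alpha$ is handled by separating its real and imaginary parts.
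\end{proof}

\section{Radial Schur multipliers and the torus}

\subsection{The upper estimate}
We now run the intertwining argument of \cite{GPPW26} with the twisted phases.

\begin{proof}[Proof of Theorem~\ref{ThmA}, first inequality]
Let $A$ be finitely supported, with entries in $M_n(\CC)$. Its row and column indices lie in a finite subtree, so we may assume that $X$ is finite. Choose a root, take $\sigma$ from Lemma~\ref{LemSign} and define
\[
 W_z(A)=\big[z^{d(x,y)}\sigma(x,y)A_{x,y}\big]\qquad\text{for}\quad z\in\TT .
\]
By \eqref{EqDistance}, $W_z(A)=D_z\,S_{K_\alpha}(A)\,D_z$, where $\alpha_k=z^{-2k}$ and $D_z$ is the diagonal unitary with entries $z^{|x|}$. Hence $\|W_z\|_\cb\le6p_\ast$. Since $\sigma^2=1$, we have $W_{\bar z}W_z=\mathrm{id}$, and so every matrix $B$ satisfies
\begin{equation}\label{EqTwoSided}
 \frac1{6p_\ast}\|B\|_p\le\|W_z(B)\|_p\le6p_\ast\|B\|_p\qquad\text{for all}\quad z\in\TT .
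\end{equation}
Consider the trigonometric polynomial $F(z)=W_z(A)$. Its $(x,y)$ entry has the single frequency $d(x,y)$, so $T_mF(z)=W_z(S_M(A))$. Using \eqref{EqTwoSided} for $B=S_M(A)$ and for $B=A$, we obtain
\[
 \|S_M(A)\|_p\le6p_\ast\|T_mF\|_{L_p}\le6p_\ast\|T_m\|_\cb\|F\|_{L_p}\le36\,p_\ast^2\,\|T_m\|_\cb\|A\|_p .\qedhere
\]
\end{proof}

\subsection{The lower estimate}
As in \cite{GPPW26}, this is a restriction to geodesics followed by Neuwirth/Ricard's transference on $\ZZ$ \cite{NR11}. For completeness we include the standard proof of the latter by circulant matrices, which can also be found in \cite[Lemma 2.7]{LZZ26}.

\begin{proof}[Proof of Theorem~\ref{ThmA}, second inequality]
For a trigonometric polynomial $F(z)=\sum_ka_kz^k$ with coefficients in $M_n(\CC)$, let $A_N(F)=[a_{i-j}]_{1\le i,j\le N}$. Let $U$ be the cyclic shift $e_j\mapsto e_{j+1}$ on $\CC^N$, and put $C_N(F)=\sum_kU^k\otimes a_k$. Diagonalizing $U$ gives $\|C_N(F)\|_p^p=\sum_{\omega^N=1}\|F(\omega)\|_p^p$. For large $N$, the matrix $C_N(F)-A_N(F)$ consists of $|k|$ blocks equal to $a_k$ for each $k$, and of zeros elsewhere. Its norm is therefore at most $\sum_k|k|\,\|a_k\|_p$, and convergence of Riemann sums yields
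\begin{equation}\label{EqToeplitz}
 \lim_{N\to\infty}N^{-1/p}\|A_N(F)\|_p=\|F\|_{L_p}.
\end{equation}
If $X$ has infinite diameter, it contains a geodesic $x_1,\dots,x_N$ for every $N$. As $m$ is even, $M(x_i,x_j)=m(i-j)$. Placing $A_N(F)$ on this geodesic, we get
\[
 \|A_N(T_mF)\|_p\le\|S_M\|_\cb\,\|A_N(F)\|_p .
\]
Divide by $N^{1/p}$ and apply \eqref{EqToeplitz} to conclude that $\|T_mF\|_{L_p}\le\|S_M\|_\cb\|F\|_{L_p}$.
\end{proof}

\begin{remark}
On a finite tree, the multiplier with symbol $z^{d(x,y)}$ is $S_\sigma W_z$, and $\|S_\sigma\|_\cb\le3p_\ast$ by the proof of Lemma~\ref{LemSign}. The untwisted phases therefore have cb-norm at most $18p_\ast^2$ on every tree. This suffices for the Schur half of the free group counterexample in \cite[Theorem B2]{GPPW26}. It is one power of $p_\ast$ weaker than \eqref{Sph}, whose sharp order we do not recover. Theorem~\ref{ThmA} is unaffected by this loss because its proof never applies $S_\sigma$ separately. Whether $p_\ast^2$ can be replaced by $p_\ast$ in Theorem~\ref{ThmA} is asked in \cite[Remark 1.3]{GPPW26} and is not settled here.
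\end{remark}

\end{document}
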